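# Gromov–Hausdorff Geodesics Beyond Compact Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Any two compact metric spaces are joined by a geodesic for the Gromov–Hausdorff distance, whereas two bounded spaces need not be. We determine what happens under two natural relaxations of compactness. For proper spaces we give a complete criterion. The proper spaces at finite distance from a proper space $X$ are pairwise joined by geodesics if and only if, for each $\delta$, the self-correspondences of $X$ of distortion at most $\delta$ keep a base point in a bounded set. In particular, geodesics fail to exist between proper spaces arbitrarily close to Euclidean space. We then show that compactness of one endpoint is never enough, except for the one-point space: for every other compact space $X$, some countable bounded space is not joined to $X$ by any geodesic.

## 1 Introduction

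The Gromov–Hausdorff distance $d_{GH}$ compares metric spaces without reference to a common ambient space. It is used in Riemannian geometry, geometric group theory and shape analysis. A geodesic for this distance is a shortest deformation of one space into another, and the existence of geodesics is one of the first questions about its geometry.

Many spaces of interest are not compact. Complete Riemannian manifolds and Cayley graphs of finitely generated groups are only *proper*, meaning that their closed balls are compact. The distance between such spaces can be infinite. Following Gromov [Gr] and Bogaty and Tuzhilin [BT], one therefore works in a *cloud*, the class of all metric spaces at finite distance from a given one.

**Related work.** Ivanov, Nikolaeva and Tuzhilin [INT] proved that any two compact metric spaces are joined by a geodesic. Ivanov, Iliadis and Tuzhilin [IIT] and Chowdhury and Mémoli [CM] obtained explicit geodesics by interpolating along an optimal correspondence. Borzov, Ivanov and Tuzhilin [BIT] showed that $d_{GH}$ is a length metric on every cloud, and the existence of geodesics in this generality was recorded as open in [BT]. Mikhailov constructed particular geodesics in the cloud of the real line [M1], and shortest networks spanning proper spaces with cobounded isometry groups [M2].

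Vikhrov [V1] found a two-point space and a countable space that have no optimal correspondence but are nevertheless joined by a geodesic. He recently answered the general question in the negative [V2], by constructing two bounded countable spaces with no midpoint. Both spaces are infinite and uniformly discrete, so neither is proper. To our knowledge, the question remained open for two proper spaces, for pairs with one compact member, and in every cloud of unbounded spaces.

**Our contributions.** We settle all three cases. Section 2 contains the background.

In Section 3, we associate to a space $X$ its *escape threshold* $\operatorname{esc}(X)\in[0,\infty]$. For proper $X$, the proper spaces in the cloud of $X$ are pairwise joined by geodesics exactly when $\operatorname{esc}(X)=\infty$ (Corollary 3.8). Otherwise there are two proper spaces, near $X$ on the scale of $\operatorname{esc}(X)$, with no metric space at all between them (Theorem 3.5). Once non-proper spaces are admitted, no cloud is geodesic, even locally (Proposition 3.9).

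In Section 4, we prove that the one-point space is the only compact space joined by a geodesic to every bounded space (Theorem 4.1). The argument of [V2] needs both endpoints to be rigid. Here one endpoint is arbitrary, for instance a round sphere, so a different mechanism is required. Section 5 lists some remaining questions.

## 2 Background

All metric spaces are nonempty. We write $d$ for a metric and $B(x,r)$ for a closed ball. A set is *$\lambda$-separated* if its distinct points are at distance at least $\lambda$. It is *$\lambda$-dense* if every point of the space is within distance $\lambda$ of it. We fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. Every bounded sequence in a proper space has a limit along $\omega$.

### 2.1 Correspondences and Geodesics

A **correspondence** is a relation $R\subseteq X\times Y$ that projects onto both factors. Its **distortion** is
$$\operatorname{dis}R=\sup\{|d(x,x')-d(y,y')| : (x,y),(x',y')\in R\},$$
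and $d_{GH}(X,Y)=\frac12\inf_R\operatorname{dis}R$ [BBI, Theorem 7.3.25]. A correspondence is **optimal** if it attains this infimum and the infimum is finite. Distortion is unchanged by taking the inverse or the closure, and it is subadditive under composition. A space is at distance zero from each of its dense subsets.

**Definition 2.1.** Let $r=d_{GH}(X,Y)<\infty$. A **geodesic** from $X$ to $Y$ is a family of metric spaces $(X_t)_{t\in[0,1]}$ with $X_0=X$, $X_1=Y$ and $d_{GH}(X_t,X_{t'})=|t-t'|r$. A space $Z$ is **between** $X$ and $Y$ if $d_{GH}(X,Z)$ and $d_{GH}(Z,Y)$ are positive and sum to $r$. It is a **midpoint** if both equal $r/2$.

The following construction is from [IIT, CM, BIT].

**Lemma 2.2.** *If $X$ and $Y$ are proper and have an optimal correspondence, then they are joined by a geodesic consisting of proper spaces.*

*Proof.* Let $R$ be a closed optimal correspondence. For $0<t<1$, let $X_t$ be $R$ with the metric $(1-t)d_X+td_Y$. It is a closed subset of a proper product, so it is proper. The natural correspondences give $d_{GH}(X_t,X_{t'})\le\frac12|t-t'|\operatorname{dis}R$ for all $t,t'\in[0,1]$. The triangle inequality forces equality. ∎

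### 2.2 Two Facts About Compact Spaces

**Lemma 2.3.** *If a compact space has no $\lambda$-separated subset of $n$ points, where $\lambda>0$, then for all small $e>0$ it has no $(\lambda-e)$-separated subset of $n$ points.*

*Proof.* Otherwise, take a limit of such $n$-tuples as $e\to0$. ∎

A classical theorem states that a self-map of a compact metric space that decreases no distance is a surjective isometry [BBI, §1.6]. We need an approximate version.

**Lemma 2.4.** *Let $X$ be compact and $\rho>0$. There is $\kappa>0$ with the following property. Suppose $F\subseteq X\times X$ has $\kappa$-dense first projection, and $d(x,x')\ge d(a,a')-\kappa$ for all $(a,x),(a',x')\in F$. Then some surjective isometry $g$ of $X$ satisfies $d(x,ga)<\rho$ for all $(a,x)\in F$.*

*Proof.* Suppose $F_n$ is a counterexample for $\kappa=1/n$. For $t\in X$, choose $(a_n(t),x_n(t))\in F_n$ with $d(a_n(t),t)\le1/n$, and put $g(t)=\lim_\omega x_n(t)$. The map $g$ decreases no distance, so it is a surjective isometry.

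Choose $(a_n,x_n)\in F_n$ with $d(x_n,ga_n)\ge\rho$, and let $(a,x)$ be their limit along $\omega$. Then $x\ne ga$. On the other hand, $d(x,gt)\ge d(a,t)$ for all $t$, and taking $t=g^{-1}x$ gives $x=ga$. ∎

## 3 Geodesics Between Proper Spaces

For proper spaces, a sequence of almost optimal correspondences can fail to have a limit only by sending a base point to infinity. We measure the distortion that this requires.

### 3.1 The Escape Threshold

**Definition 3.1.** Fix $o\in X$. Let $O_\delta$ be the set of $x\in X$ such that $(o,x)$ belongs to a correspondence $Q\subseteq X\times X$ with $\operatorname{dis}Q\le\delta$. The **escape threshold** of $X$ is
$$\operatorname{esc}(X)=\inf\{\delta\ge0 : O_\delta\text{ is unbounded}\},\qquad\inf\emptyset=\infty.$$

If $Q$ contains $(o,x)$ and $(o',x')$, then $d(x,x')\le d(o,o')+\operatorname{dis}Q$. Hence the threshold does not depend on $o$.

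**Lemma 3.2.** *Let $X$ and $Z$ be metric spaces with $r=d_{GH}(X,Z)<\infty$.*

1. *$\operatorname{esc}(Z)\le\operatorname{esc}(X)+4r$.*
2. *Suppose $4r<\operatorname{esc}(X)$. If $S_j\subseteq X\times Z$ are correspondences with $\operatorname{dis}S_j\to2r$, and $(o,z_j)\in S_j$, then the sequence $(z_j)$ is bounded.*

*Proof.* (1) Let $S\subseteq X\times Z$ be a correspondence of finite distortion, and fix $(o,o')\in S$. Suppose a self-correspondence $Q$ of $X$ contains $(o,x)$, and choose $(x,z)\in S$. Then $S\circ Q\circ S^{-1}$ contains $(o',z)$ and has distortion at most $\operatorname{dis}Q+2\operatorname{dis}S$. Since $d(o',z)\ge d(o,x)-\operatorname{dis}S$, we get $\operatorname{esc}(Z)\le\operatorname{esc}(X)+2\operatorname{dis}S$.

(2) Choose $\delta$ with $4r<\delta<\operatorname{esc}(X)$. We may assume $\operatorname{dis}S_j\le\delta/2$ for all $j$. Choose $(x_j,z_j)\in S_1$. Then $(o,x_j)\in S_1^{-1}\circ S_j$, so $x_j$ lies in the bounded set $O_\delta$. Finally, $d(z_1,z_j)\le d(o,x_j)+\delta/2$. ∎

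### 3.2 Existence of Geodesics

The next lemma is a standard pointed limit argument; compare [M2].

**Lemma 3.3.** *Let $X,Y$ be proper, and let $R_j\subseteq X\times Y$ be correspondences with $\operatorname{dis}R_j\to2d_{GH}(X,Y)<\infty$. If there is a bounded sequence $(x_j,y_j)\in R_j$, then $X$ and $Y$ have an optimal correspondence.*

*Proof.* Let $R$ consist of the limits along $\omega$ of all bounded sequences whose $j$th term lies in $R_j$. Then $\operatorname{dis}R\le2d_{GH}(X,Y)$. Given $x\in X$, choose $(x,y_j')\in R_j$. This sequence is bounded, because $d(y_j',y_j)\le d(x,x_j)+\operatorname{dis}R_j$. Thus $R$ projects onto $X$, and by symmetry onto $Y$. ∎

**Proposition 3.4.** *If $X,Y$ are proper and $4d_{GH}(X,Y)<\operatorname{esc}(X)$, then they have an optimal correspondence and are joined by a geodesic of proper spaces.*

*Proof.* Combine Lemmas 3.2(2), 3.3 and 2.2. ∎

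### 3.3 Pairs with Nothing Between Them

**Theorem 3.5.** *Let $X$ be proper, and let $\operatorname{esc}(X)/2<r<\infty$. There are proper spaces $X',X''$, each within distance $8r$ of $X$, such that $d_{GH}(X',X'')=r$ and no metric space is between $X'$ and $X''$. If $X$ is a geodesic space, then so are $X'$ and $X''$.*

The plan follows [V2]: the distance is approached by longer and longer shifts but is not attained, while an intermediate space would force it to be attained. In [V2], each endpoint has only finitely many self-correspondences of small distortion. We replace this by a bound on the escape threshold. We must also build the pair over an arbitrary $X$, whose local geometry is not controlled at infinity.

Rescale so that $r=1$. Fix $o\in X$ and write $|x|=d(o,x)$. Cover $B(o,24)$ by $N$ sets of diameter at most $1$, and put $K=8N+1$. Let $T$ be the metric tree made of $K$ legs of length $8$ joined at a center. The *height* $|t|$ of $t\in T$ is its distance from the center. For a $1$-Lipschitz function $f:X\to[5,8]$, define
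$$X_f=\{(x,t)\in X\times T : |t|\le f(x)\},$$
with the metric $\max(d_X,d_T)$. We say that $(x,t)$ lies *over* $x$.

The space $X_f$ is proper, and $d_{GH}(X,X_f)\le8$. Lowering $t$ along its leg to height $\min(|t|,f(x))$ gives a $1$-Lipschitz retraction $X\times T\to X_f$. Hence $X_f$ is geodesic whenever $X$ is.

The choice of $K$ ensures that a correspondence cannot hide the legs inside the base space.

**Lemma 3.6.** *Let $R\subseteq X_f\times X_g$ be a correspondence with $\operatorname{dis}R\le\delta\le4$. Suppose $R$ relates a point $\xi$ over $x$ to a point $\xi'$ over $x'$, where $x=o$ or $x'=o$. Then*
$$\max_{B(x',20)}g\ \ge\ f(x)-\delta/2.$$

*Proof.* Let $x_1,\dots,x_m$ be a $6$-separated subset of $B(x',20)$. We first show that $m<K$. If $x'=o$, then $m\le N$.

Suppose instead that $x=o$, and let $t_1,\dots,t_K\in T$ be the points of height $3$. The $mK$ points $(x_i,t_l)\in X_g$ are $6$-separated and lie within distance $20$ of $\xi'$. Choose a point of $X_f$ related to each. The chosen points are $2$-separated and lie in $B(o,24)\times T$, which is covered by $8NK$ sets of diameter at most $1$. Hence $m\le8N<K$.

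Now consider the $K$ points of height $f(x)$ over $x$. They have mutual distance $2f(x)$ and lie within distance $16$ of $\xi$. Choose a point of $X_g$ related to each. The chosen points lie over $B(x',20)$, and their mutual distances are at least $2f(x)-\delta\ge6$. By the first part, two of them have $X$-coordinates at distance less than $6$. Their $T$-coordinates are therefore at distance at least $2f(x)-\delta$, so one of them has height at least $f(x)-\delta/2$. ∎

We use the two functions
$$\alpha(x)=7-\frac{40}{\max(|x|,20)},\qquad\beta(x)=\max(6,\,8-|x|).$$

**Lemma 3.7.** *We have $d_{GH}(X_\beta,X_\alpha)=1$, and there is no optimal correspondence between these spaces. Both have escape threshold at least $4$.*

*Proof.* Let $R\subseteq X_\beta\times X_\alpha$ be a correspondence of distortion $\delta\le4$. Lemma 3.6 with $x=o$ gives
$$7>\max_{B(x',20)}\alpha\ge8-\delta/2.$$
Thus every correspondence has distortion greater than $2$.

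Since $\operatorname{esc}(X)<2$, there are correspondences $Q\subseteq X\times X$ with $\operatorname{dis}Q\le2$ that contain a pair $(o,x_0)$ with $|x_0|$ arbitrarily large. Put $\Delta=1+40/(|x_0|-4)$. We claim that $|\beta(x)-\alpha(x')|\le\Delta$ for all $(x,x')\in Q$.

- If $|x|\ge2$, then $\beta(x)=6$ and $\alpha(x')\in[5,7]$.
- If $|x|<2$, then $|x'|\ge|x_0|-4$. Hence $\alpha(x')\in[8-\Delta,7]$, while $\beta(x)\in[6,8]$.

Relate $(x,t)\in X_\beta$ to $(x',t')\in X_\alpha$ when $(x,x')\in Q$ and $d(t,t')\le\Delta$. By the claim, this is a correspondence. Its distortion is at most $2\Delta$, which tends to $2$ as $|x_0|\to\infty$. This proves the first sentence.

Fix $\delta<4$, and suppose a self-correspondence of distortion at most $\delta$ relates a point over $o$ to a point over $x$. For $X_\alpha$, Lemma 3.6 applied to the inverse correspondence gives $\alpha(x)\le5+\delta/2<7$, which bounds $|x|$. For $X_\beta$, it gives $\max_{B(x,20)}\beta\ge8-\delta/2>6$, so $|x|<22$. ∎

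*Proof of Theorem 3.5.* Take $X'=X_\alpha$ and $X''=X_\beta$, with base points $o'$ and $o''$. Suppose $Z$ is between them. Choose correspondences $S_j'\subseteq X'\times Z$ and $S_j''\subseteq X''\times Z$ whose distortions tend to the respective infima. Choose $(o',z_j')\in S_j'$ and $(o'',z_j'')\in S_j''$.

Both spaces are at distance less than $1$ from $Z$ and have escape threshold at least $4$. By Lemma 3.2(2), the sequences $(z_j')$ and $(z_j'')$ are bounded. Choose $(y_j,z_j')\in S_j''$. Then $d(y_j,o'')\le d(z_j',z_j'')+\operatorname{dis}S_j''$ is bounded too.

The correspondences $(S_j'')^{-1}\circ S_j'$ contain $(o',y_j)$, and their distortions tend to $2$. Lemma 3.3 gives an optimal correspondence between $X'$ and $X''$, contradicting Lemma 3.7. ∎

### 3.4 Classification of Clouds

**Corollary 3.8.** *For a proper space $X$, the following are equivalent.*

1. *$\operatorname{esc}(X)=\infty$.*
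2. *Any two proper spaces in the cloud of $X$ have an optimal correspondence.*
3. *Any two proper spaces in this cloud are joined by a geodesic of proper spaces.*
4. *Any two proper spaces at positive distance in this cloud have a metric space between them.*

*If $\operatorname{esc}(X)<\infty$, then any two proper spaces at distance less than $\operatorname{esc}(X)/12$ from $X$ are joined by a geodesic. This fails in every ball about $X$ of radius greater than $4\operatorname{esc}(X)$.*

*Proof.* By Lemma 3.2(1), condition (1) passes to every space in the cloud, so Proposition 3.4 gives (2). Lemma 2.2 gives (2) ⇒ (3), and (3) ⇒ (4) is immediate. Theorem 3.5 gives (4) ⇒ (1) and the last sentence.

If $X_1,X_2$ are at distance less than $\operatorname{esc}(X)/12$ from $X$, then $\operatorname{esc}(X_1)>\frac23\operatorname{esc}(X)>4d_{GH}(X_1,X_2)$, and Proposition 3.4 applies. ∎

Compact spaces have infinite threshold. So does the ray $[0,\infty)$. Indeed, if a self-correspondence of distortion $\delta$ contains $(0,x)$, $(y,0)$ and $(y',2x)$, then $y$ and $y'$ are within $\delta$ of $x$, and so $2x\le3\delta$.

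In contrast, $\operatorname{esc}(X)=0$ whenever the isometry group has an unbounded orbit. Thus there are proper geodesic spaces with nothing between them arbitrarily close to $\mathbb R^n$, to hyperbolic space, and to any infinite locally finite Cayley graph.

Without properness, the answer is the same in every cloud.

**Proposition 3.9.** *For every metric space $X$ and every $\varepsilon>0$, there are two spaces within distance $2\varepsilon$ of $X$ that have no midpoint.*

*Proof.* By [V2], there are bounded spaces $G_0,G_1$ with no midpoint. Rescale them by a common factor so that their diameters are at most $\varepsilon/10$. Let $A\subseteq X$ be a maximal $\varepsilon$-separated set, and give $X_i=A\times G_i$ the maximum metric. Then $d_{GH}(X,X_i)\le2\varepsilon$ and $d_{GH}(X_0,X_1)\le d_{GH}(G_0,G_1)\le\varepsilon/20$.

Suppose $Z$ is a midpoint of $X_0$ and $X_1$. Fix $z\in Z$ and put $Z_0=B(z,\varepsilon/2)$. Any correspondence between $X_i$ and $Z$ of distortion at most $\varepsilon/10$ restricts to a correspondence between a single fiber $\{a\}\times G_i$ and $Z_0$. Hence
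$$d_{GH}(G_i,Z_0)\le d_{GH}(X_i,Z)\le\tfrac12d_{GH}(G_0,G_1)\qquad(i=0,1).$$
So $Z_0$ is a midpoint of $G_0$ and $G_1$, a contradiction. ∎

## 4 Geodesics with One Compact Endpoint

Scaling joins every bounded space to the one-point space by a geodesic. No other compact space has this property.

**Theorem 4.1.** *Let $X$ be a compact metric space with at least two points. There is a countable, complete, bounded metric space $Y$ such that no geodesic joins $X$ and $Y$.*

The space $Y$ will offer infinitely many ways to cover $X$, the $k$th with a positive excess distortion that tends to $0$ as $k\to\infty$. A geodesic would force a sequence of almost optimal correspondences to keep using the same $k$. We first make this precise, and then give two constructions, according to the small-scale geometry of $X$. The statement is invariant under rescaling.

### 4.1 Coherent Sequences

**Definition 4.2.** A sequence of correspondences $R_j\subseteq Y_0\times X$ is **coherent** if there are numbers $e_j\ge0$ tending to $0$ such that:

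- **(C-1)** For all $(y,x),(y',x')\in R_j$,
$$d(y,y')-3-e_j\ \le\ d(x,x')\ \le\ \max(d(y,y'),1)+3+e_j.$$
- **(C-2)** For all $i,j$ and all $(y,x),(y',x')\in R_i$, there are $(y,t),(y',t')\in R_j$ with $d(t,t')\ge d(x,x')-11/2$.

Coherence is preserved if we discard finitely many terms, or compose each $R_j$ with its own isometry of $X$.

**Lemma 4.3.** *Let $X$ be compact. Let $Y_0=\{y_1,y_2,\dots\}$ be an infinite $2$-separated metric space with $d_{GH}(X,Y_0)\le3/2$. Form $Y$ by replacing each $y_n$ with a block of $n$ points at mutual distance $1$, keeping the distances between different blocks. If a geodesic joins $X$ and $Y$, then there is a coherent sequence in $Y_0\times X$.*

*Proof.* Put $r=d_{GH}(X,Y)$. A correspondence with $Y_0$ of distortion $\delta$ lifts to one with $Y$ of distortion at most $\max(\delta,1)$, so $r\le3/2$. Since $X$ is compact and $Y$ contains an infinite $2$-separated set, $r\ge1$.

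Let $Z$ be the space on the geodesic at distance $1/5$ from $Y$. Choose correspondences $S_j\subseteq Y\times Z$ and $T_j\subseteq Z\times X$ with
$$\operatorname{dis}S_j\to\tfrac25,\qquad\operatorname{dis}T_j\to2r-\tfrac25\le\tfrac{13}5.$$
We may assume $\operatorname{dis}S_j<1/2$ and $\operatorname{dis}T_j\le11/4$ for all $j$.

A self-correspondence of $Y$ of distortion less than $1$ is a bijection that carries blocks onto blocks. The blocks have different sizes, so it preserves each block. Apply this to $S_j^{-1}\circ S_i$. For each $z\in Z$, all the points related to $z$ by any of the $S_j$ then lie in one block, which we denote by $\sigma(z)\in Y_0$.

Put $R_j=\{(\sigma(z),x):(z,x)\in T_j\}$. Then (C-1) holds with $e_j=\max(0,\operatorname{dis}S_j+\operatorname{dis}T_j-3)$. For (C-2), let $z,z'$ give rise to the two pairs in $R_i$, and choose $(z,t),(z',t')\in T_j$. Then
$$|d(x,x')-d(t,t')|\le\operatorname{dis}T_i+\operatorname{dis}T_j\le11/2.\qquad∎$$

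Call $(x_1,x_2,x_3)$ a **skew triple of size $\lambda$** if $d(x_1,x_3)=\lambda$ while $d(x_1,x_2)<\lambda$ and $d(x_2,x_3)<\lambda$. These are the triples that violate the ultrametric inequality.

### 4.2 Spaces with Arbitrarily Small Skew Triples

Suppose $X$ has skew triples of arbitrarily small size, and rescale so that $\operatorname{diam}X=6$. Some sequence of skew triples converges to a point $q$, which is not isolated.

Put $d_1=\min(d,1)$, and let $G$ be the isometry group of $(X,d_1)$. Each $g\in G$ preserves all distances less than $1$ and satisfies $d(gx,gx')\ge d_1(x,x')$.

We make the following choices, in order.

1. Choose a finite $\frac1{10}$-dense set $P$ that does not contain $q$.
2. Choose distinct points $s_0,s_1,s_2\notin P\cup\{q\}$ such that $\eta:=d(s_1,q)/4\le1/4$ and $d(s_0,q)\le\eta/2$. The points of $P\cup\{s_0,s_1,s_2\}$ are called *sites*.
3. Choose $0<\rho\le1/100$ such that the sites together with $q$ are $20\rho$-separated. In particular, $20\rho\le\eta/2$. Let $\kappa$ be given by Lemma 2.4 for $(X,d_1)$ and $\rho$.
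4. Choose a skew triple in $B(q,\rho)$ of size $\lambda<\min(\kappa,\rho)$. Let $A\subseteq X$ be a $\lambda$-separated set of maximum cardinality. It is $\lambda$-dense. Fix $a_0\in A$ with $d(a_0,s_2)\le\lambda$.

A pair $(f,x)$, with $f:A\to X$ and $x\in X$, is *admissible* if

- $d(fa,fa')\ge d_1(a,a')$ for all $a,a'\in A$;
- $d(x,fa)\ge3\rho$ for all $a\in A$ with $4\rho\le d(a,s_2)\le12\rho$;
- $d(x,fa_0)\le7\rho$.

The inclusion of $A$, together with $x=s_2$, is admissible, and the admissible pairs form a compact set. Let $(f^*,x^*)$ maximize $d(x,fa_0)$ among them, and let $\mu\le7\rho$ be the maximum.

The set $Y_0$ is a disjoint union of three kinds of points. The *anchors* are the points of $A$. The *fillers* are symbols $z_{k,n}$ with $k,n\ge1$. The *switches* are symbols $u_k,v_{k,p},w_{k,p}$ with $k\ge1$ and $p\in P$. Each switch has two sites:

| switch | first site | second site |
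|---|---|---|
| $u_k$ | $s_0$ | $s_1$ |
| $v_{k,p}$ | $s_1$ | $p$ |
| $w_{k,p}$ | $p$ | $s_2$ |

We assign a *demand* $\ell\in[0,1]$ to each unordered pair of distinct points. It is zero except in the following cases.

- **(D-1)** $\ell(a,a')=d_1(a,a')$ for anchors $a,a'$.
- **(D-2)** $\ell(y,a)=3\rho$ if $y$ is a switch and the anchor $a$ is at distance at least $4\rho$ from both sites of $y$.
- **(D-3)** $\ell(u_k,v_{k,p})=\ell(v_{k,p},w_{k,p})=11\rho$.
- **(D-4)** $\ell(z_{k,n},u_k)=\eta$.
- **(D-5)** $\ell(w_{k,p},a_0)=\mu+\rho/k$.

These cases are disjoint. Put $d(y,y')=3+\ell(y,y')$ for $y\ne y'$. All these values lie in $[3,4]$, so they define a metric.

A demand acts as a lower bound on a distance in $X$. As in a chain of implications in list coloring, a filler $z_{k,n}$ near $q$ will push $u_k$ to its second site. This pushes every $v_{k,p}$, which in turn pushes $w_{k,p}$ to a place where (D-5) narrowly fails.

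**Lemma 4.4.** *$d_{GH}(X,Y_0)\le3/2$.*

*Proof.* By Lemma 2.4, some $g\in G$ satisfies $d(f^*a,ga)<\rho$ for all $a\in A$. Fix $k$ and define $\varphi:Y_0\to X$ as follows.

- On anchors, $\varphi=f^*$.
- A switch of index $m\ne k$ goes to the image under $g$ of its first site.
- $\varphi(u_k)=gs_1$, $\varphi(v_{k,p})=gp$ and $\varphi(w_{k,p})=x^*$.
- For each $m$, the points $\varphi(z_{m,n})$ run through a dense subset of the nonempty set $\{x:d(x,\varphi(u_m))\ge\eta\}$.

Since $d(gs_0,gs_1)>2\eta$, the image of $\varphi$ is dense in $X$. We check that $d(\varphi y,\varphi y')\ge\ell(y,y')-\rho/k$ for all $y\ne y'$.

Demands (D-1) and (D-4) hold by definition. For a switch placed at $gs$, where $s$ is one of its sites, (D-2) follows from $d(gs,f^*a)\ge d_1(s,a)-\rho$. For a switch placed at $x^*$, (D-2) follows from admissibility if $d(a,s_2)\le12\rho$. Otherwise $d(f^*a,f^*a_0)\ge11\rho$, so $d(x^*,f^*a)\ge4\rho$.

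The images of the sites under $g$ are $20\rho$-separated. Also $d(f^*a_0,gs_2)<2\rho$, and so $d(x^*,gs_2)<9\rho$. This gives (D-3), and it gives (D-5) for every index other than $k$. For the index $k$, (D-5) fails by exactly $\rho/k$.

Thus $d(y,y')-d(\varphi y,\varphi y')\le3+\rho/k$. The opposite difference is at most $6-3=3$. Letting $k\to\infty$ proves the lemma. ∎

**Lemma 4.5.** *There is no coherent sequence in $Y_0\times X$.*

*Proof.* Suppose $(R_j)$ is coherent. By (C-1),
$$d(x,x')\ge\ell(y,y')-e_j\qquad\text{for }(y,x),(y',x')\in R_j,\ y\ne y'.\tag{1}$$
After discarding finitely many terms, we may assume the following for all $j$:

- $e_j<\lambda$;
- $\lambda-e_j$ exceeds both short sides of the chosen triple;
- $X$ has no $(\lambda-e_j)$-separated subset of $|A|+1$ points (Lemma 2.3).

By (D-1) and Lemma 2.4, there are $g_j\in G$ with $d(x,g_ja)<\rho$ whenever $a$ is an anchor and $(a,x)\in R_j$.

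*Step 1: switches stay near their sites.* Let $y$ be a switch and $(y,x)\in R_j$. Choose an anchor $a$ within distance $\lambda$ of $g_j^{-1}x$. Any point related to $a$ is at distance less than $2\rho$ from $x$. By (1), demand (D-2) is not imposed on the pair $y,a$. Hence $d(a,s)<4\rho$ for some site $s$ of $y$, and so $d(x,g_js)<5\rho$.

Say that $y$ *occupies* $s$ in $R_j$ if it is related to a point at distance less than $5\rho$ from $g_js$. Every switch occupies at least one of its two sites. By (1), two switches linked by (D-3) never occupy a common site.

*Step 2: some filler is near $g_1q$.* The image $(x_1,x_2,x_3)$ of the chosen triple under $g_1$ has the same side lengths and lies in $B(g_1q,\rho)$. By Step 1, $R_1$ relates none of these points to a switch.

Suppose all three are related to anchors. Points related to different anchors are at distance at least $\lambda-e_1$, so all three are related to the same anchor. Then $x_1$, $x_3$, and one related point for each remaining anchor form a $(\lambda-e_1)$-separated set of $|A|+1$ points. This is impossible. Hence $R_1$ relates some filler $z_{k,n}$ to a point of $B(g_1q,\rho)$. Fix this $k$.

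*Step 3: the switches of index $k$ move in $R_1$.* If $u_k$ occupied $s_0$, then $u_k$ and $z_{k,n}$ would be related to points at distance at most $6\rho+\eta/2<\eta-e_1$, contrary to (D-4). So $u_k$ occupies $s_1$, and therefore each $v_{k,p}$ occupies $p$.

The set $g_1P$ is $\frac1{10}$-dense, so its diameter is at least $5.8$. Thus there are $p,p'\in P$ such that $R_1$ relates $v_{k,p}$ and $v_{k,p'}$ to points at distance at least $5.8-10\rho\ge5.7$.

*Step 4: the move persists.* By (C-2), every $R_j$ relates these two switches to points at distance at least $0.2>10\rho$. The two points cannot both be within $5\rho$ of $g_js_1$. By Step 1, one of the two switches occupies its second site. Consequently $w_{k,p}$ or $w_{k,p'}$ occupies $s_2$ in $R_j$. Let $t_j$ be a related point that witnesses this.

Choose $f_j:A\to X$ with graph in $R_j$. Then $d(t_j,f_ja_0)\le7\rho$. An anchor with $4\rho\le d(a,s_2)\le12\rho$ is at distance at least $8\rho$ from $P$, so (D-2) applies between it and the switch in question. By (1), any subsequential limit $(f,t)$ of $(f_j,t_j)$ is admissible. By (D-5), it satisfies $d(t,fa_0)\ge\mu+\rho/k$. This contradicts the definition of $\mu$. ∎

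### 4.3 Spaces Without Small Skew Triples

Suppose now that, for some $\lambda_0>0$, the space $X$ has no skew triple of size at most $\lambda_0$. We choose a compact set $U\subseteq X$ and a scale $\lambda$.

If $X$ is finite, let $U=X$ and let $\lambda$ be its least positive distance.

If $X$ is infinite, note that the relation $d<\lambda_0/2$ is an equivalence relation. Let $U$ be the class of an accumulation point. It is infinite, compact and ultrametric, and points outside $U$ are at distance at least $\lambda_0/2$ from it. Let $\kappa$ be given by Lemma 2.4 for $X$ and $\rho=\lambda_0/2$. Let $\lambda\le\kappa/2$ be a positive distance that occurs in $U$.

In either case, rescale all lengths so that $\lambda=6$. The relation $d<6$ divides $U$ into finitely many compact *classes*. Choose $\eta\in(0,1]$ such that every class has diameter at most $6-2\eta$. The distance between points of two different classes depends only on the classes. Call two classes *adjacent* if this distance is $6$. At least one adjacent pair exists.

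Let $\nu(S)$ be the maximum cardinality of a $\frac14$-separated subset of $S$. It is additive over unions of classes. Among the classes adjacent to some other class, let $K_*$ minimize $\nu$, and let $K_0$ be adjacent to $K_*$. In each class $K\ne K_*$, choose a $\frac14$-separated set $A_K$ of size $\nu(K)$ and a point $c_K\in A_K$. Put $A=\bigcup_KA_K$ and $c=c_{K_0}$.

The set $Y_0$ is the disjoint union of the following points. Each has a *home* $\pi(y)\in X$.

- The *anchors* are the points of $A$. Each is its own home.
- The *fillers* form a countable dense subset of $X\setminus K_*$. Each is its own home.
- There is a *hub* $h_K$, with home $c_K$, for each class $K\ne K_*$.
- There is a *switch* $z_{k,x}$, with home $c$, for each $k\ge1$ and each $x$ in a countable dense subset of $K_*$.

For distinct $y,y'$, put
$$D(y,y')=\begin{cases}3+\frac14&\text{for two anchors, or a switch and an anchor other than }c,\\3-\eta&\text{for }h_K\text{ and an anchor or filler with home in }K,\\3-\frac1k&\text{for }h_{K_0}\text{ and }z_{k,x},\\3&\text{otherwise.}\end{cases}$$
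These values lie in $[2,4]$, so $D$ is a metric.

To record the large distances of $X$, we attach a probability measure $m_y$ on $X$ to each $y$. Write $\delta_x$ for the unit mass at $x$.

- If $y=z_{k,x}$, then $m_y=\theta_k\delta_x+(1-\theta_k)\delta_c$, where $6\theta_k=3-1/k$.
- If $y$ is any other point with home in a class $K$, then $m_y=\frac12(\delta_{\pi(y)}+\delta_{c_K})$.
- If $\pi(y)\notin U$, then $m_y=\delta_{\pi(y)}$.

Let $W$ be the $1$-Wasserstein metric, that is, the least expected distance over all couplings. Give $Y_0$ the metric
$$d(y,y')=\max\bigl(D(y,y'),\,W(m_y,m_{y'})\bigr).$$
In the second and third cases of the definition of $D$ we have $W\le D$, so $d=D$ there.

**Lemma 4.6.** *$d_{GH}(X,Y_0)\le3/2$. Moreover, $d(\pi y,\pi y')\le d(y,y')+3$ for all $y,y'$.*

*Proof.* Let $\varphi_k$ send each $z_{k,x}$ to $x$, and every other point to its home. Its image is dense. Fix $y\ne y'$ and write $L=d(\varphi_ky,\varphi_ky')$. We show that $|d(y,y')-L|\le3+1/k$.

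First, $D(y,y')\le L+3$, because $L\ge\frac14$ whenever $D(y,y')>3$. Next, call $K_0\cup K_*$ a *cell*, and call each remaining class a cell too.

Suppose both homes lie in one cell. The cell has diameter at most $6$, and both measures give mass at least $\frac12$ to the same point. Hence $W(m_y,m_{y'})\le3$. Also $L\le D(y,y')+3+1/k$. This is clear if $D(y,y')\ge3$. For a hub and an anchor or filler, $L\le6-2\eta$. For $h_{K_0}$ and a switch, either $L=0$ or the switch has index $k$. The required estimate follows.

In all other cases it suffices to show that $|W(m_y,m_{y'})-L|\le3+1/k$. Every point $y$ satisfies $W(m_y,\delta_{\varphi_ky})\le3+1/k$. If $X$ is finite, or if one home is outside $U$, then one of the two measures is the unit mass at the corresponding image point, and the triangle inequality applies. Otherwise the measures lie in different cells of the ultrametric space $U$. Distances between these cells are constant, so $W(m_y,m_{y'})=L$.

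Let $k\to\infty$. The first assertion follows. So does the second, since $\varphi_k$ eventually agrees with $\pi$ at each point. ∎

**Lemma 4.7.** *There is no coherent sequence in $Y_0\times X$.*

*Proof.* Suppose $(R_j)$ is coherent, with $e_j<\eta$ for all $j$. We may assume that
$$x\in U\iff\pi(y)\in U\qquad\text{for all }(y,x)\in R_j.$$
This is trivial if $X$ is finite. If $X$ is infinite, consider the relation $\{(\pi y,x):(y,x)\in R_j\}$. Its first projection is $6$-dense, and by (C-1) and Lemma 4.6 it decreases distances by at most $7$. Since $\kappa\ge12$, Lemma 2.4 gives the assertion after composing $R_j$ with an isometry.

By (C-1), the points related to a hub $h_K$ are at mutual distance less than $6$, so they lie in one class. The points related to anchors and fillers with home in $K$ are within $6-\eta+e_j<6$ of them, so they lie in the same class.

There are fewer hubs than classes. Hence some class $K(j)$ contains no point related to a hub, anchor or filler. Its points are related to switches, so they are within $6+e_j$ of the points related to $h_{K_0}$. Since there are finitely many classes, $K(j)$ is adjacent to another class for all large $j$. The choice of $K_*$ then gives
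$$\nu(U\setminus K(j))\le\nu(U\setminus K_*)=|A|.$$
By Lemma 2.3, after discarding finitely many terms, $e_j<\frac14$ and $U\setminus K(j)$ has no $(\frac14-e_j)$-separated subset of $|A|+1$ points.

Choose a switch $z=z_{k,x}$ that $R_1$ relates to a point of $K(1)$. That point is at distance at least $6$ from every point related to the anchor $c$. By (C-2), for each $j$ there are $(z,t_j),(c,t_j')\in R_j$ with $d(t_j,t_j')\ge\frac12$.

Take $t_j$, $t_j'$, and one point related to each remaining anchor. By (C-1), these form a $(\frac14-e_j)$-separated set of $|A|+1$ points in $U$. All of them except possibly $t_j$ lie outside $K(j)$. Therefore $t_j\in K(j)$.

So $t_j$ is at distance at least $6$ from the points related to $h_{K_0}$. By (C-1), this distance is at most $6-1/k+e_j$. Since $k$ is fixed, this is a contradiction for large $j$. ∎

*Proof of Theorem 4.1.* One of Sections 4.2 and 4.3 applies to $X$. After rescaling, it gives a countably infinite $2$-separated space $Y_0$ with $d_{GH}(X,Y_0)\le3/2$ and no coherent sequence. By Lemma 4.3, the associated space $Y$ is not joined to $X$ by a geodesic. The space $Y$ is countable and bounded, and it is complete because it is $1$-separated. ∎

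## 5 Concluding Remarks and Discussion

The theorem of [INT] extends to the proper spaces of a cloud exactly when the escape threshold is infinite. With one compact endpoint fixed and the other an arbitrary bounded space, it extends only for the one-point space. In all of our negative results, the intermediate spaces are allowed to be arbitrary.

We do not know whether Theorem 4.1 holds for every noncompact $X$, with $Y$ ranging over the cloud of $X$. Our proof uses finite packing numbers throughout. For $X=\mathbb R^n$, a counterexample $Y$ could not be proper, because translations supply the bounded sequence required by Lemma 3.3.

We have not optimized the constants $1/12$ and $4$ in Corollary 3.8. It would also be interesting to know whether the spaces in Theorem 3.5 can be taken to be Riemannian manifolds with a prescribed curvature bound.
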